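# When Is Perfect HDLSS Classification Possible? A Spectral Criterion and a Universal Rule under Arbitrary Covariance Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two populations can be classified perfectly from a fixed number of observations as the dimension grows. The means and covariance matrices are arbitrary, and all rules invariant under rigid motions are allowed, linear or not. For a class of smooth distributions that includes the Gaussian, perfect classification is possible if and only if an explicit spectral index diverges. Whenever it is possible, test data pile along a linear or quadratic feature that can be found by data splitting. For Gaussian populations we also construct a universal rule. If any invariant rule, even one designed for the true populations, is perfect with $n_1$ and $n_2$ observations, then the universal rule is perfect with $n_1+10$ and $n_2+10$.

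## 1. Introduction

A classifier that interpolates its training data can still predict well. This takes an extreme form in the High-Dimension Low-Sample-Size (HDLSS) regime of Hall, Marron and Neeman (2005), where the dimension $p$ grows and the sample size is fixed. There a handful of observations may drive the error to zero.

One explanation is data piling. Ahn and Marron (2010) studied directions on which the training data of each class collapse to a point. Chang, Ahn and Jung (2021) found that independent test data can also pile when the classes share a spiked covariance matrix. Kim, Ahn and Jung (2022) asked whether perfect classification survives covariance heterogeneity. They proved that it does in a spiked model whose mean difference has length of order $p^{1/2}$ outside the leading eigenspaces.

These results give sufficient conditions for particular linear rules. They leave open which populations can be classified perfectly at all, and whether one rule can succeed on all of them with essentially the fewest observations. We answer both questions for the following class of rules.

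**Definition 1.1 (Perfect Classification).** A rule is *invariant* if it depends on the training sample and the test point only through the training labels and the pairwise Euclidean distances. A sequence of rules is *perfect* if both of its error probabilities tend to zero as $p\to\infty$.

Maximal data piling, ridged discriminants, support vector machines and nearest neighbor rules are all invariant. Rules that exploit a preferred coordinate system, such as variable selection, are not. An invariant rule may be designed with full knowledge of the populations.

### 1.1. Main Contributions

We give a necessary and sufficient condition for the existence of a perfect invariant rule (Theorem 3.1). It involves only the eigenvalues of
$$\Sigma_1,\qquad \Sigma_2,\qquad \Sigma_1\Sigma_2,\qquad \Sigma_1+\Sigma_2+\delta\delta^\top,$$
where $\delta$ is the mean difference. No spiked structure is assumed. Since the theorem covers smooth non-Gaussian laws, higher moments of such laws have no effect on whether perfect classification is possible.

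When the condition holds, a simple data-splitting rule is perfect (Algorithm 1). The rule looks for a feature on which the test data of at least one class pile. In this sense piling accounts for every case of perfect classification. In the spiked model we obtain sharp thresholds, and a difference between the covariances can suffice even when the means are equal (Corollary 3.2).

The criterion determines the smallest workable sample size up to a factor of about two. For Gaussian populations we go further: a single rule attains the smallest sample size of every instance, up to ten observations per class (Theorem 4.2).

### 1.2. Related Works

Sufficient conditions based on differences in location or scale were given by Hall, Marron and Neeman (2005), Chan and Hall (2009) and Dutta and Ghosh (2016). Hall and Pham (2010) proved minimax properties of centroid rules for location differences. Under strong spikes, Aoshima and Yata (2019) obtained consistency with growing samples, and Ishii (2020) treated one spike with fixed samples. Nakayama (2026) showed that support vector machines fail under strong spikes with fixed samples. Perfect classification of functional data (Delaigle and Hall, 2012; Cuesta-Albertos and Dutta, 2016) concerns known populations or growing samples.

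We borrow several ideas. Splitting the data to find a piling direction is due to Kim, Ahn and Jung (2022). Our matrices $M_j$ are two-sided sketches as in Clarkson and Woodruff (2009), and are related to the cross-data matrix of Yata and Aoshima (2010). Appendix A.3 uses the randomized range finder (Halko, Martinsson and Tropp, 2011). Competing with the best symmetric rule on each instance follows the work of Acharya et al. (2012) on discrete distributions.

### 1.3. Organization

Section 2 gives the model and Section 3 the criterion. Section 4 describes the classification rules. The proofs are in Appendices A and B.

## 2. Heterogeneous Covariance Models

An observation from class $c\in\{1,2\}$ has the form $\mu_c+\Sigma_c^{1/2}Z\in\mathbb R^p$. Here $\Sigma_c$ is positive definite, and $Z$ has mean zero and identity covariance. All of these may depend on $p$, and the law of $Z$ may depend on $c$. Observations are independent, and there are $n_c\ge1$ training observations from class $c$. Put
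$$\delta=\mu_1-\mu_2,\qquad \Sigma=\Sigma_1+\Sigma_2+\delta\delta^\top .$$
We write $\|\cdot\|$ for the Euclidean and Frobenius norms. The constant $L$ below does not depend on $p$.

**Assumption 1.** $\operatorname{Var}(Z^\top AZ)\le L\|A\|^2$ for every symmetric $A$.

**Assumption 2.** For every unit vector $u$, the variable $u^\top Z$ has a density bounded by $L$.

**Assumption 3.** $Z$ has a density $e^{-\psi}$ with $\psi\in C^2(\mathbb R^p)$ and $\nabla^2\psi\preceq LI$.

Assumption 3 bounds the conditional density on every line by $(L/2\pi)^{1/2}$, so it implies Assumption 2. All three hold for Gaussian vectors, and for independent standardized logistic or Student $t_\nu$ coordinates with $\nu>4$. Assumptions 1 and 2 hold for every log-concave law, the first by Letwin (2026, Theorem 1.2).

We write $a\lesssim b$ for $a=O_P(b)$, and $a\asymp b$ when also $b\lesssim a$. Constants $C$ may depend on $L$ and the sample sizes.

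## 3. A Criterion for Perfect Classification

### 3.1. The Index and an Illustration

For a matrix $A$ with singular values $s_1\ge s_2\ge\cdots$, let $\|A\|_{(j)}^2=\sum_{i>j}s_i^2$. Thus $\|A\|_{(j)}$ is the distance from $A$ to the matrices of rank at most $j$. With eigenvalues $\lambda_i$ in decreasing order, define
$$\rho_j=\|\Sigma\|_{(j)},\qquad \gamma_j=\|\Sigma_1^{1/2}\Sigma_2^{1/2}\|_{(j)},\qquad t_{c,j}=\sum_{i>j}\lambda_i(\Sigma_c),$$
and
$$\boxed{\ \mathcal I_k=\max_{0\le j\le k}\frac{\rho_j+|t_{1,j}-t_{2,j}|}{\gamma_j}\ }$$

After $j$ components have been removed, $\rho_j$ measures the total variation and $\gamma_j$ the variation that the classes share. The second term of the numerator compares their remaining squared radii.

**Example 1.** Let $\delta=0$, $\Sigma_1=\operatorname{diag}(I_{p/2},\epsilon I_{p/2})$ and $\Sigma_2=\operatorname{diag}(\epsilon I_{p/2},I_{p/2})$, with $0<\epsilon\le1$. The classes have the same mean and spectrum, and $\mathcal I_k\asymp\epsilon^{-1/2}$. By the theorem below, a perfect invariant rule exists exactly when $\epsilon\to0$, however slowly. In contrast, the Gaussian Bayes error vanishes for every fixed $\epsilon<1$.

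### 3.2. Main Theorem

**Theorem 3.1.**

(i) *Suppose Assumptions 1 and 2 hold and $\mathcal I_k\to\infty$. Then Algorithm 1, which uses at most $k+5$ observations per class, is perfect.*

(ii) *Suppose Assumptions 1 and 3 hold, and some invariant rule is perfect with sample sizes $n_1,n_2$. Then $\mathcal I_{n_1+n_2-1}\to\infty$.*

*Hence, under Assumptions 1 and 3, a perfect invariant rule with fixed sample sizes exists if and only if $\mathcal I_k\to\infty$ for some fixed $k$.*

For the spiked model the criterion takes the following form.

**Corollary 3.2.** *Suppose Assumptions 1 and 3 hold and $\Sigma_c=pS_c+\tau_c^2I$, where $S_c\succeq0$ has fixed rank. Suppose $\tau_c^2$ and the nonzero eigenvalues of $S_c$ stay in a compact subset of $(0,\infty)$. Let $\Pi_c$ project onto the range of $S_c$. A perfect invariant rule with fixed sample sizes exists if and only if*
$$\frac{\|\delta\|^2}{p}+\frac{\|(I-\Pi_1)\delta\|^2}{\sqrt p}+\sqrt p\,|\tau_1^2-\tau_2^2|+\sqrt p\,\|\Pi_1-\Pi_2\|^2\to\infty .$$

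The critical mean separation outside the leading eigenspace is therefore $p^{1/4}$, far below $p^{1/2}$. With equal means, the critical gap between tail eigenvalues is $p^{-1/2}$, and the critical angle between leading eigenspaces is $p^{-1/4}$.

## 4. Data-splitting Rules

### 4.1. Selection of a Piling Feature

Hold out one observation $W_c$ from each class. A *candidate* $(f,c,a)$ consists of a feature $f:\mathbb R^p\to\mathbb R$, a class $c$, and an estimate $a$ of the width of that class along $f$. Put $b=|f(W_1)-f(W_2)|$. The candidate is *valid* if a test point $Y$ satisfies
$$|f(Y)-f(W_c)|\lesssim a\ \text{ when $Y$ has class $c$},\qquad b\lesssim|f(Y)-f(W_c)|+a\ \text{ otherwise}.$$
The *selection rule* picks the candidate with the smallest $a/b$, where $0/0=\infty$. It assigns $Y$ to that candidate's class if and only if $|f(Y)-f(W_c)|\le\sqrt{ab}$.

**Lemma 4.1.** *For a fixed number of valid candidates, the selection rule is perfect if $\min a/b\to0$ in probability.*

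*Proof.* The list is finite, so the selected candidate satisfies both bounds. Its threshold $\sqrt{ab}$ is of larger order than $a$ and of smaller order than $b$. ∎

### 4.2. Computational Algorithm

**Algorithm 1.** All observations named below are distinct.

1. Take $x_0,\dots,x_k$ from class 1 and $x'_0,\dots,x'_k$ from class 2. For $1\le j\le k$ put
$$A_j=[x_i-x_0]_{i=1}^j,\qquad B_j=[x'_i-x'_0]_{i=1}^j,\qquad M_j=I-B_j(A_j^\top B_j)^{-1}A_j^\top,$$
and let $M_0=I$.
2. Take $v,W_1,W_1'$ from class 1 and $u,u',W_2,W_2'$ from class 2.
3. Apply the selection rule to the following candidates, for $0\le j\le k$.

| $f(y)$ | $c$ | $a$ |
|---|---|---|
| $y^\top M_j(u-u')$ | 1 | $\lvert f(W_1)-f(W_1')\rvert$ |
| $(v-u)^\top M_jy$ | 2 | $\lvert f(W_2)-f(W_2')\rvert$ |
| $(y-v)^\top M_j(y-v)$ | 1 | $\lvert (W_1-W_2)^\top M_j(W_1'-W_2')\rvert$ |

The decision uses only inner products of differences, so the rule is invariant. One may take $k=\min(n_1,n_2)-5$, and no number of spikes has to be estimated.

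### 4.3. A Universal Rule

**Theorem 4.2.** *For all $n_1,n_2\ge1$ there is an invariant rule $\phi^*$ with sample sizes $n_1+10,n_2+10$, not depending on the populations, with the following property. For every sequence of pairs of Gaussian populations, if some invariant rule is perfect with sample sizes $n_1,n_2$, then $\phi^*$ is perfect.*

The rule $\phi^*$ applies the selection rule to a finite list of polynomials in the squared distances. The list is long, and we do not propose the rule for practical use.

The proof starts from an approximate symmetry. After suitable constants are subtracted from its diagonal, the law of the Gram matrix changes only up to contiguity when observations of one class are mixed linearly. If no polynomial in the list piles, the sizes of these polynomials are also stable under mixing across classes. This spreads out the law of the Gram matrix so much that test points of the two classes can be moved to the same position. No rule can then be perfect.

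## Appendix A. Proofs of Theorem 3.1 and Corollary 3.2

We place the origin at $\mu_1$, so both classes have second moment matrix $\preceq\Sigma$. The bounds below are uniform in the matrices involved and may therefore be applied conditionally.

### A.1. Preliminary Lemmas

**Lemma A.1.** *Under Assumption 2, $\|b+AZ\|\asymp\|b\|+\|A\|$. The same holds when $Z$ is formed by stacking two independent such vectors.*

*Proof.* Let $g$ be an independent standard Gaussian vector. Conditioning first on $Z$ and then on $g$ gives
$$\|b+AZ\|\gtrsim|g^\top(b+AZ)|\gtrsim\|A^\top g\|.$$
Also $\|A^\top g\|\gtrsim\|A\|$, since $Ee^{-s\|A^\top g\|^2}\le(1+2s\|A\|^2)^{-1/2}$. Now use $E\|AZ\|^2=\|A\|^2$ and the triangle inequality. A stacked vector satisfies Assumption 2 with $\sqrt2L$. ∎

Let $e_j$ denote the $j$th elementary symmetric function of the eigenvalues of a matrix. For $a_1\ge a_2\ge\dots\ge0$ we have $e_j(a)\le\prod_{i=0}^{j-1}\sum_{l>i}a_l\le j!\,e_j(a)$. Hence, for $S,S'\succeq0$,
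$$e_j(SS')\asymp\prod_{i=0}^{j-1}\|S^{1/2}S'^{1/2}\|_{(i)}^2.\tag{A.1}$$

**Lemma A.2.** (i) *Let $V=[x_i-x_0]_{i=1}^j$, where the $x_i$ are observations of classes $c_i$. Under Assumption 2, for any matrix $F$,*
$$\det(V^\top F^\top FV)^{1/2}\gtrsim\prod_{i=1}^j\|F\Sigma_{c_i}^{1/2}\|_{(i-1)}.$$

(ii) *Let the $j$ columns of $V$ be fixed linear combinations of independent vectors with second moment matrices $\preceq S$. Let $V'$ be independent of $V$ and of the same kind, with $S'$ in place of $S$. Then $\det(V^\top S'V)$ and $\det(V^\top V')^2$ are both $\lesssim e_j(SS')$.*

*Proof.* (i) The left side is the product of the distances of the columns of $FV$ from the span of the preceding columns. Apply Lemma A.1 to each distance, conditionally on the preceding observations.

(ii) The exterior product $\omega$ of the columns of $V$ is a fixed combination of exterior products of $j$ independent vectors. Tensor products preserve the positive semidefinite order, so $E\omega\omega^\top\preceq C\wedge^jS$. Both quantities thus have expectation at most $C\operatorname{tr}(\wedge^jS\,\wedge^jS')=Ce_j(SS')$. ∎

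**Lemma A.3.** *Let $I-M$ have rank at most $j$, and put $s=\|\Sigma^{1/2}M\Sigma^{1/2}\|$. Then $s\ge\rho_j$. For $Y$ of class $c$ we have $Y^\top MY=Z^\top AZ+b^\top Z+b_0$, where $A=\Sigma_c^{1/2}M\Sigma_c^{1/2}$ and*
$$\|A\|+\|b\|+|b_0|+|\operatorname{tr}A-t_{c,j}|\le Cs.$$

*Proof.* The matrix $\Sigma^{1/2}M\Sigma^{1/2}$ differs from $\Sigma$ by rank at most $j$, so $s\ge\rho_j$. The first three terms are bounded using $\Sigma_c+\mu_c\mu_c^\top\preceq\Sigma$. Let $\Sigma_c'$ be $\Sigma_c$ with its first $j$ eigenvalues set to zero. Then $A-\Sigma_c'$ has rank at most $2j$ and norm at most $s+\rho_j$, which bounds its trace. ∎

**Lemma A.4.** *Suppose Assumptions 1 and 3 hold. Write $Z=(\xi,\zeta)$ in an orthonormal basis, with $\xi\in\mathbb R^r$. Let $Q=Z^\top AZ+b^\top Z+b_0$, with $A$ symmetric and $\|A\|+\|b\|+|EQ|\le K$. Suppose the $\zeta$-block $A_0$ of $A$ satisfies $A_0\succeq0$ and $\|A_0\|\ge1/K$. Then there are $T,\eta>0$, depending only on $K,L,r$, such that the law of $(\xi,Q)$ is at least $\eta$ times Lebesgue measure on $\{\|\xi\|\le K\}\times[T,T+1]$.*

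*Proof.* Put $w=A_0\zeta$ and $\lambda=\lambda_1(A_0)$. For $\|x\|\le K$,
$$Q(x,\zeta+sw)=Q(x,\zeta)+s(2\|w\|^2+\beta_x^\top w)+s^2w^\top A_0w,$$
where $\beta_x$ is bounded and affine in $x$. Uniformly in $x$, the three coefficients are $O_P(1)$ and $|\beta_x^\top w|\lesssim\lambda$. Lemma A.1 gives $\|w\|\gtrsim1$ and $w^\top A_0w\gtrsim\lambda^3$.

With probability at least $3/4$, therefore, $\|\xi\|$ and the coefficients are bounded by $C$, and the display is at least
$$-C+s(C^{-1}-C\lambda)+C^{-1}s^2\lambda^3\qquad(s\ge0).$$
This tends to infinity with $s$, uniformly in $0\le\lambda\le K$. So there are constants $T,S$ such that, on this event, each map $s\mapsto Q(x,\zeta+sw)$ on $[0,S]$ covers $[T,T+1]$ and has bounded derivative.

A change of variables gives, for $g\ge0$ and $s\ge-1/(2K)$,
$$Eg(\xi,Q)=E\big[R_{a,s}\,g(\xi+a,Q(\xi+a,\zeta+sw))\big],\tag{A.2}$$
where $R_{a,s}=\det(I+sA_0)\,e^{\psi(Z)-\psi(\xi+a,\zeta+sw)}$. By Assumption 3,
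$$\log R_{a,s}\ge-a^\top\nabla_\xi\psi+s(\operatorname{tr}A_0-w^\top\nabla_\zeta\psi)-\tfrac L2(\|a\|^2+s^2\|w\|^2)-s^2K^2.$$
Since $ER_{a,s}=1$, Markov's inequality at $(\pm e_i,0)$ and $(0,\pm1/(2K))$ shows that the coefficients of $a$ and $s$ here are $O_P(1)$.

On a subevent of probability at least $1/2$, $R_{a,s}$ is thus bounded below for all $\|a\|\le K+C$ and $0\le s\le S$. Integrate (A.2) over these $(a,s)$ and substitute $x=\xi+a$ and $q=Q(x,\zeta+sw)$. ∎

### A.2. Proof of Theorem 3.1(i)

Fix $j\le k$, drop the subscripts on $A_j,B_j,M_j$, and put
$$s''=\|\Sigma_1^{1/2}M\Sigma_2^{1/2}\|,\qquad s'=\|\Sigma^{1/2}M\Sigma_2^{1/2}\|,\qquad s=\|\Sigma^{1/2}M\Sigma^{1/2}\|.$$
A difference of observations from different classes has second moment matrix $\Sigma$. By Lemma A.1, the two linear candidates are valid, with $a/b\asymp s''/s'$ and $a/b\asymp s'/s$ respectively.

For the quadratic candidate, $a\asymp s$. Lemma A.3 and Assumption 1 give $f(Y)=v^\top Mv+t_{c,j}+O_P(s)$ in class $c$. This candidate is therefore valid, and $b=|t_{1,j}-t_{2,j}|+O_P(s)$.

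Apply Lemma A.2(i) to $B$ with $F=(A^\top\Sigma_2A)^{-1/2}A^\top$, and then to $A$ with $F=\Sigma_2^{1/2}$. This gives
$$|\det A^\top B|\gtrsim\det(A^\top\Sigma_2A)^{1/2}\gtrsim\prod_{i<j}\gamma_i.$$
By the Schur complement formula,
$$x^\top My=\det([A,x]^\top[B,y])/\det(A^\top B).$$
Take $x,y$ to be independent centered Gaussian vectors, first with covariances $\Sigma_1,\Sigma_2$ and then both with covariance $\Sigma$. In the first case regard $A$ and $B$ as differences of centered observations. Lemmas A.1 and A.2(ii) and (A.1) give
$$s''\lesssim\gamma_j,\qquad \rho_j\le s\lesssim\rho_j\prod_{i<j}\rho_i/\gamma_i .$$

Every subsequence has a further subsequence of one of two kinds.

- Some $\rho_j/\gamma_j$ diverges. Then the product of the two linear ratios is $\asymp s''/s\to0$.
- All $\rho_j/\gamma_j$ are bounded and some $|t_{1,j}-t_{2,j}|/\gamma_j$ diverges. Then the ratio of the quadratic candidate tends to zero.

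Lemma 4.1 completes the proof. ∎

### A.3. Proof of Theorem 3.1(ii)

Put $r=n_1+n_2-1$ and suppose $\mathcal I_r$ is bounded along a subsequence. We have $\gamma_j\le\rho_j$ and $\|\Sigma_c\|_{(j)}\le\rho_j$. By Cauchy–Schwarz,
$$e_{r+1}(\Sigma_1\Sigma_2)^2\le e_{r+1}(\Sigma_1^2)\,e_{r+1}(\Sigma_2^2).$$
With (A.1), these facts imply
$$\|\Sigma_1\|_{(j)}\asymp\|\Sigma_2\|_{(j)}\asymp\gamma_j\asymp\rho_j\qquad(j\le r).\tag{A.3}$$

Let $x_0,\dots,x_r$ be the training sample and $V=[x_i-x_0]_{i=1}^r$. Lemma A.2 and (A.3) give
$$\det(V^\top\Sigma_cV)\asymp\det(V^\top\Sigma V)\asymp\prod_{i<r}\rho_i^2.\tag{A.4}$$
Let $P$ project onto the range of $\Sigma^{1/2}V$. Then
$$\|(I-P)\Sigma^{1/2}x\|^2=\det([V,x]^\top\Sigma[V,x])/\det(V^\top\Sigma V).$$
Apply Lemma A.2(ii) with $x=x_0$, and then with an independent $x\sim N(0,\Sigma)$. We obtain
$$\|(I-P)\Sigma^{1/2}x_0\|\lesssim\rho_r,\qquad\|(I-P)\Sigma\|\lesssim\rho_r.$$

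Define $M$ and $\tilde x$ by $\Sigma^{1/2}M\Sigma^{1/2}=\Sigma-P\Sigma P$ and $\Sigma^{1/2}\tilde x=(I-P)\Sigma^{1/2}x_0$. Then $\|\Sigma^{1/2}M\Sigma^{1/2}\|\lesssim\rho_r$. Moreover $I-M=VDV^\top$ for some matrix $D$, and $x_0-\tilde x$ lies in the range of $V$. Given the training sample, all distances from a test point $Y$ are therefore functions of
$$U=(V^\top\Sigma V)^{-1/2}V^\top Y,\qquad Q=(Y^\top MY-2\tilde x^\top Y-t_{1,r})/\rho_r .$$

In class $c$, let $\xi$ be the coordinates of $Z$ in the range of $\Sigma_c^{1/2}V$. Then $U=u_c+D_c\xi$ with $\|u_c\|\le1$ and $D_cD_c^\top\preceq I$. By (A.4), $\|D_c^{-1}\|\lesssim1$.

By Lemma A.3 and the bound on $\mathcal I_r$, the mean of $Q$ and the norms of its linear and quadratic coefficients are $O_P(1)$. The $\zeta$-block of its quadratic part is a compression of $\Sigma_c/\rho_r$ to a subspace of codimension $r$. It is positive semidefinite, with norm at least $\|\Sigma_c\|_{(r)}/\rho_r\gtrsim1$.

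On a set of training samples of probability at least $1/2$, Lemma A.4 thus applies to both classes with the same large $K$. Both conditional laws of $(U,Q)$ dominate a fixed multiple of Lebesgue measure on $\{\|U\|\le1\}\times[T,T+1]$. The sum of the two errors of any invariant rule is therefore bounded away from zero. ∎

### A.4. Proof of Corollary 3.2

We argue along subsequences. If $\|\delta\|^2/p\to\infty$, then $\rho_0/\gamma_0\to\infty$, so assume $\|\delta\|^2=O(p)$. Let $l$ be the smaller of the two ranks. Then $\gamma_j\asymp\sqrt p$ for fixed $j\ge l$.

If the ranks differ, then $\rho_l\gtrsim p$ and $\|\Pi_1-\Pi_2\|\ge1$, so both criteria diverge.

If the ranks agree, $\Sigma$ is comparable in the positive semidefinite order to
$$I+p\Pi_1+(I-\Pi_1)(p\Pi_2+\delta\delta^\top)(I-\Pi_1).$$
Hence $\rho_l\asymp\sqrt p+p\|\Pi_1-\Pi_2\|^2+\|(I-\Pi_1)\delta\|^2$. For $j\ge l$ we have $\rho_j\le\rho_l$ and $|t_{1,j}-t_{2,j}|=(p-j)|\tau_1^2-\tau_2^2|$. This accounts for the levels $j\ge l$. For $j<l$ the numerator of the index is $O(p)$, while $\gamma_j\asymp p$ whenever $\|\Pi_1-\Pi_2\|\to0$. These levels are thus bounded when the displayed criterion is bounded. ∎

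## Appendix B. Proof of Theorem 4.2

The populations are now Gaussian. We use two published results.

**(CW)** (Carbery and Wright, 2001.) If $F$ is a nonzero polynomial of degree at most $D$ in a log-concave random vector, then $P(|F|\le\epsilon\|F\|_{L^2})\le CD\epsilon^{1/D}$. In particular $|F|\asymp\|F\|_{L^2}$.

**(NNP)** (Nourdin, Nualart and Poly, 2013, Theorem 4.1.) Let $F_p$ be vectors of fixed length whose entries are polynomials of bounded degree in independent standard Gaussian variables. Suppose $F_p$ converges in law and the expected Gram determinant of the gradients of its entries is bounded away from zero. Then the limit has a density, and the convergence holds in total variation.

### B.1. Mixing within a Class

For observations $x_0,\dots,x_m$ with labels $c_i$, and numbers $t_1,t_2$, define the $m\times m$ matrices
$$G=\big[(x_i-x_0)^\top(x_j-x_0)\big],\qquad H=G-\operatorname{diag}(t_{c_1},\dots,t_{c_m})-t_{c_0}\mathbf 1\mathbf 1^\top .$$
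The matrix $G$ carries the same information as the distances. A *mixing* is an invertible operation that replaces each $x_i$, $i\ge1$, by an affine combination of points of its own class. It multiplies $[x_i-x_0]$ on the right by a matrix $B$.

**Lemma B.1.** *Fix $m$. Every subsequence has a further subsequence and nonrandom $t_1,t_2$, depending on $p$, such that for every labeling:*

(i) *the laws of $H$ and $B^\top HB$ are mutually contiguous for each fixed mixing $B$;*

(ii) *$\liminf P(H\succ0)>0$.*

*Proof.* (i) Treat one class $c$ at a time. Put the origin at $\mu_c$, condition on the other class, and write the class $c$ data as $\Sigma_c^{1/2}Z$, where $Z$ is $p\times n$ and $n\le m+1$. The inner products between the classes are linear in $P_{\mathcal L}Z$ for a subspace $\mathcal L$ of dimension at most $m$.

Let $\nu$ be the law of $(P_{\mathcal L}Z,\ Z^\top\Sigma_cZ-t_cI)$. For an invertible $n\times n$ matrix $B$, let $B\nu$ be its image under $(z,w)\mapsto(zB,B^\top wB)$. It suffices to prove that $B\nu$ is contiguous to $\nu$ for every such $B$ and every nonrandom sequence $\mathcal L$. The contiguity is then uniform in $\mathcal L$ and survives integration over the other class.

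Put $K=2m+3$ and $\sigma=\|\Sigma_c\|_{(K-1)}$. Pass to a subsequence on which $\lambda_i(\Sigma_c)/\sigma\to\ell_i$ for all $i\ge K$. For $k\ge K$, let $Z_k$ be the projection of $Z$ onto the span of $\mathcal L$ and the first $k$ eigenvectors, and put
$$R_k=Z^\top\Sigma_cZ-Z_k^\top\Sigma_cZ_k-t_cI.$$

*Case A: $\sum\ell_i^2=1$ and $\sum\ell_i<\infty$.* Take $t_c=t_{c,K-1}-\sigma\sum_{i\ge K}\ell_i$. The mean of $R_k$ is a multiple of $I$ between $t_{c,k+m}-t_c$ and $t_{c,k}-t_c$. Its entries have standard deviation at most $C\|\Sigma_c\|_{(k)}$. Hence $\limsup_pE\|R_k\|/\sigma\le\epsilon_k$, where $\epsilon_k\to0$.

We first show that small shifts are harmless. Let $\mathcal N$ be the intersection of $\mathcal L^\perp$ with the span of the first $K$ eigenvectors, so that $\dim\mathcal N\ge n+2$. The component $Z_{\mathcal N}$ enters neither $P_{\mathcal L}Z$ nor $R_k$. Given the other components, $Z_k^\top\Sigma_cZ_k$ equals $U^\top DU$ plus a constant. Here $U$ is a translate of $Z_{\mathcal N}$, and $D\succeq\lambda_K(\Sigma_c)I$ with $\lambda_K(\Sigma_c)\asymp\sigma$.

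For symmetric $S$, the derivative of $U^\top DU$ along the vector field $X=\frac12D^{-1}U(U^\top U)^{-1}S$ is $S$. Also $E\operatorname{tr}(U^\top U)^{-1}\le n$, since each diagonal entry is the inverse of a noncentral chi-square variable with at least three degrees of freedom, given the other columns. Hence
$$E|\langle Z_{\mathcal N},X\rangle-\operatorname{div}X|\le C\|S\|/\sigma .$$
Gaussian integration by parts now gives
$$d_{TV}(U^\top DU,\ U^\top DU+S)\le C\|S\|/\sigma.\tag{B.1}$$
Thus $\nu$ is asymptotically within $C\epsilon_k$ of the law $\nu_k$ of $(P_{\mathcal L}Z,Z_k^\top\Sigma_cZ_k)$.

Next we show that $\nu_k$ is contiguous to $\nu$ for each fixed $k$. For $k'>k$ and $0<\eta\le1$, the event $\|Z_{k'}-Z_k\|\le\eta$ is independent of $Z_k$, and its probability is bounded below in $p$. Conditionally on it, the bound on $E\|R_{k'}\|$ remains valid up to a constant, and $E\|R_k-R_{k'}\|\le C_k\eta\sigma$. By (B.1), the conditional version of $\nu$ is asymptotically within $C\epsilon_{k'}+C_k\eta$ of $\nu_k$. This can be made arbitrarily small, which proves the claim.

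Finally, $B\nu_k$ is contiguous to $\nu_k$, because $Z_k$ is a Gaussian matrix of bounded dimension. Since $B\nu$ is asymptotically within $C\epsilon_k$ of $B\nu_k$, letting $k\to\infty$ finishes this case.

*Case B: $\sum\ell_i^2<1$ or $\sum\ell_i=\infty$.* Take $t_c=t_{c,K}$ and condition on a bounded sequence of values of $Z_K$. Then
$$R_K/\sigma=\alpha I+\sum_i\{\ell_i'(z_iz_i^\top-I)+z_i\beta_i^\top+\beta_iz_i^\top\}.$$
Here the $z_i$ are independent $N(0,I_n)$, and $\alpha$ and $\sum\|\beta_i\|^2$ are bounded. By interlacing, $\lambda_{i+K+m}(\Sigma_c)\le\sigma\ell_i'\le\lambda_{i+K}(\Sigma_c)$.

In this case $\|\Sigma_c\|_{(k)}\gtrsim\sigma$ for every fixed $k$. The argument of Lemma A.2(i) shows that the matrix with rows $\ell_i'z_i+\beta_i$ has smallest singular value $\gtrsim1$. So (NNP) applies along any subsequence on which $R_K/\sigma$ converges in law. The limit has an almost everywhere positive density, for the following reasons.

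- If $\sum\ell_i^2<1$, the terms with vanishing coefficients give a nondegenerate Gaussian convolution factor, by the central limit theorem.
- If $\sum\ell_i=\infty$, complete the square in the first $k\ge n$ terms. They give a convolution factor with positive density on $\{W\succ-(\lim_p\sum_{i\le k}\ell_i')I\}$. These sets exhaust the space, and the remaining factors are tight uniformly in $k$.

Hence $(Z_K,R_K/\sigma)$ is mutually contiguous with a standard Gaussian vector of bounded dimension. Fixed invertible linear maps and bounded translations preserve this property. This proves (i).

(ii) Put the origin at $\mu_1$. Projecting away $\delta$ and the first $k$ eigenvectors of both classes decreases the Gram matrix. Chebyshev's inequality for the projected data gives, with probability at least $3/4$,
$$[x_i^\top x_j]_{i,j=0}^m\succ\operatorname{diag}\big(t_{c_i,2k+1}-C\|\Sigma_{c_i}\|_{(k)}\big),$$
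where $C$ does not depend on $k$.

So $H\succ0$ with probability at least $3/4$ once each $t_c$ is lowered by $O(\sigma)$, where $\sigma$ is the scale of its class. In Case A, the required change is an arbitrarily small multiple of $\sigma$ when $k$ is large. By (B.1), undoing these changes costs at most $1/4$ in probability. In Case B, undoing the change preserves contiguity. ∎

### B.2. A Jacobian

Put $r=n_1+n_2-1$, $d=r+2$ and $m=r+5$. The *base sample* consists, in order, of:

- a training sample $x_0,\dots,x_r$ of sizes $n_1,n_2$, with $x_0$ in class 1;
- test points $y_1,y_2$ of classes 1 and 2;
- three spare points, one of class 1 and two of class 2.

Let $E_0$ consist of the first $d$ columns of $I_m$. Let $\mathcal E$ be the space of $m\times d$ matrices $E$ such that the $i$th column of $[x_l-x_0]E$ is a linear combination of differences within class $c_i$. For small $E\in\mathcal E$, the matrix
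$$H_d(E)=(E_0+E)^\top H(E_0+E)$$
is the leading $d\times d$ block of $H$ after a mixing. Let $\mathcal D$ be the derivative at zero of this map into the symmetric matrices. Then $J(H)=\det(\mathcal D\mathcal D^*)$ is a polynomial in $H$.

**Lemma B.2.** *For every symmetric $H$ with singular values $s_1\ge\dots\ge s_m$, there is $B$ with $\|B\|\le C$ and*
$$J(B^\top HB)\ge C^{-1}\prod_{i\le d}s_i^{2(d+1-i)}.$$

*Proof.* Let $l=\min(n_1,n_2+1)$. Put $i'=d+1-i$ for the first $l$ and last $l$ indices, and $i'=i$ for the middle ones. Define an involution of $\mathbb R^d$ by $Ke_i=\alpha_ie_{i'}$, where $\alpha_i=2^{i'-i}$. The two eigenspaces $F_1,F_2$ of $K^\top$, suitably ordered, have dimensions $n_1$ and $n_2+1$.

Choose a basis $b_1,\dots,b_d$ with $b_i\in F_{c_i}$. Assign the vector $\mathbf 1$ to the spare point of class 1, and the vectors $0,\mathbf 1$ to those of class 2. Let $U$ contain the eigenvectors of $H$ belonging to $s_1,\dots,s_d$, and put $\Delta=U^\top HU$ and $B=U[b_1,\dots,b_m]$.

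Up to fixed linear changes of variables, the derivative at $B^\top HB$ is $E\mapsto\Delta E+E^\top\Delta$. Here $E$ ranges over the $d\times d$ matrices with $EF_c\subset F_c+\mathbb R\mathbf 1$. These include all $X+K^\top XK^\top$ and all $\mathbf 1v^\top$. For symmetric $A$, put $Q=\Delta A$. The adjoint of the derivative at $A$ then has norm at least a constant multiple of
$$\epsilon=\|Q+KQK\|+\|Q^\top\mathbf 1\|.$$

We claim that $\|Q\|\le C\epsilon$. Note that $(KQK)_{ij}=(\alpha_j/\alpha_i)Q_{i'j'}$, and let $i<j$. If both are middle indices, then $2|Q_{ij}|\le\epsilon$. Otherwise $\alpha_j/\alpha_i\le1/2$, and so $|Q_{ij}|\le\epsilon+\frac12|Q_{i'j'}|$. In both cases $|Q_{ji}|\le|Q_{ij}|$, because $A$ is symmetric. Taking the maximum shows that all off-diagonal entries are at most $2\epsilon$ in absolute value. The column sums then bound the diagonal, which proves the claim.

The quadratic form $A\mapsto\|\Delta A\|^2$ has determinant $\asymp\prod_{i\le j\le d}s_i^2$, and the lemma follows. ∎

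### B.3. Construction of the Rule

Treat $t=(t_1,t_2)$ as a pair of variables. Put $\tau=t_2-t_1$ and $\mathsf I=I+\mathbf 1\mathbf 1^\top$. For invertible $B$, define
$$\Gamma_{c,B}(G)=B^\top(G-t_c\mathsf I)B+t_c\mathsf I .$$
Call this map *elementary* if $B=I+se_je_i^\top$, where $i=j$ is allowed. Such matrices generate the general linear group.

The map $\Gamma_{2,B}\Gamma_{1,B}^{-1}$ is translation by $\tau(\mathsf I-B^\top\mathsf IB)$, and the matrices $\mathsf I-B^\top\mathsf IB$ fill a neighborhood of zero among symmetric matrices. For the base labeling it follows that each map
$$H\mapsto B^\top HB+\tau S\qquad(B\text{ invertible},\ S\text{ symmetric})$$
is a composition $\Gamma^1\circ\dots\circ\Gamma^l$ of elementary maps whose matrices do not depend on $t$.

Let $F$ range over $J$ and all minors of $H$. Choose a finite set of pairs $(B,S)$, with $B$ invertible, that determines every polynomial in $(B,S)$ of degree at most $2\max\deg F$. Fix a composition for each pair. Let $\mathcal F$ be the finite set of all $F\circ\Gamma^1\circ\dots\circ\Gamma^i$, $0\le i\le l$. Its members are polynomials in $(G,t)$ with fixed coefficients.

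Call a labeling *near* if it differs from the base labeling in at most three places. The rule $\phi^*$ is the selection rule for the following candidates. There is one for each $F\in\mathcal F$, each pair of near labelings that differ in exactly one place, and each class $c$.

1. Fill all other places with training observations of the prescribed labels. Let $f_t(y)$ be the value of $F$ when $y$ fills the remaining place.
2. Take fresh observations $T_1,T_2,T_3$ of class $c$ and $T_0$ of the other class. Let $\hat t$ be the first point, in an enumeration of $\mathbb Q^2$, at which
$$\sum_{i=1}^3f_t(T_i)^2\big/f_t(T_0)^2\tag{B.2}$$
is within $1/p$ of its infimum.
3. The candidate is $(f_{\hat t},c,|f_{\hat t}(W_c)|)$.

The candidates share their data. The three steps use at most $n_c+6$, three and one observations of class $c$. Every candidate is valid by (CW).

**Lemma B.3.** *Suppose that for some nonrandom sequence $t$, some $F\in\mathcal F$ and some pair of near labelings differing in one place, the ratio of the two $L^2$ norms of $F$ tends to zero. Then $\phi^*$ is perfect.*

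*Proof.* Let $c$ be the label in that place which gives the smaller norm. By (CW), (B.2) tends to zero in probability at $t$, and hence at $\hat t$.

Condition on the data of step 1. Let $\|\cdot\|_c$ and $\|\cdot\|_{\bar c}$ be the $L^2$ norms under class $c$ and the other class. It suffices to prove that, uniformly in $t$,
$$|f_t(T_0)|\lesssim\|f_t\|_{\bar c},\qquad\max_{1\le i\le3}|f_t(T_i)|\gtrsim\|f_t\|_c.\tag{B.3}$$
Indeed, (B.3) gives $\|f_{\hat t}\|_c/\|f_{\hat t}\|_{\bar c}\to0$, and then (CW) and Lemma 4.1 apply.

The $f_t$ span a space of bounded dimension, which gives the first bound. For the second, write $f_t=\theta(t)^\top\Phi$, where the entries of $\Phi$ are orthonormal under class $c$. Along a subsequence, $\Phi(T_1)$ converges in law to some $\Phi_\infty$, and the closure of $\{\theta(t)/\|\theta(t)\|\}$ has a Hausdorff limit $\Theta$.

The map $\theta$ is a polynomial of bounded degree in two variables. So the forms of degree $k$ that vanish on its image have codimension $O(k^2)$. This passes to $\Theta$ by compactness of Grassmannians. The projective Zariski closure of $\Theta$ therefore has dimension at most two.

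By (CW), the hyperplane $\Phi_\infty^\perp$ contains any given nonzero vector with probability zero. It thus almost surely contains no irreducible component of a given real projective variety. Three independent copies almost surely have no common point on $\Theta$. Compactness now gives the second bound in (B.3). ∎

### B.4. Completion of the Proof

Let $\phi$ be an invariant rule that is perfect with sizes $n_1,n_2$. Take any subsequence and refine it as in Lemma B.1, which fixes $t_1,t_2$. If Lemma B.3 applies along a further subsequence, then the error of $\phi^*$ vanishes along it. It is therefore enough to exclude the alternative:

> For each $F\in\mathcal F$, the $L^2$ norms of $F$ under all near labelings are of the same order.

Assume this. We pass to further subsequences freely.

**Step 1: sizes of the polynomials.** Consider an elementary map $\Gamma_{c,B}$ with indices $i,j$. Give the places $0,i,j$ the label $c$. For this near labeling, $\Gamma_{c,B}$ acts as a mixing. By Lemma B.1(i) and (CW), it preserves the order of the $L^2$ norm of any polynomial of bounded degree. By our assumption, it does the same under the base labeling for consecutive members of $\mathcal F$.

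Apply this along each composition, and use equivalence of norms on polynomials in $(B,S)$. For $F=J$ and for every minor $F$, we obtain
$$\sup_{\|B\|,\|S\|\le C}|F(B^\top HB+\tau S)|\lesssim|F(H)|.\tag{B.4}$$

Taking eigenvectors of $H$ as the columns of $B$ shows that every $j\times j$ minor has the order of the product of the $j$ largest singular values. By (CW), these singular values are $\asymp h_1,\dots,h_m$ for nonrandom $h_i>0$. Taking $F=\det$, $B=I$ and $S=\pm uu^\top$, with $u$ the last eigenvector, bounds $\tau$. Together with Lemma B.2, this gives
$$|\tau|\lesssim h_m,\qquad J(H)\gtrsim v^2,\qquad\text{where } v=\prod_{i\le d}h_i^{d+1-i}.\tag{B.5}$$

**Step 2: the law of the leading block is spread out.** Let $H_j$ denote the leading $j\times j$ block of $H$. We claim that $P(H_d\in\mathcal A_p)\to0$ whenever the sets $\mathcal A_p$ have Lebesgue measure $o(v)$.

Let $E$ be independent and uniform on a small ball of $\mathcal E$. By (B.5) and Cauchy–Binet, some maximal Jacobian minor of $E\mapsto H_d(E)$ is $\gtrsim v$ at zero. By (CW), it is also $\gtrsim v$ at the random point $E$. Once the coordinates outside this minor are fixed, Bézout's theorem bounds the number of regular preimages of any point. The area formula then gives $P(H_d(E)\in\mathcal A_p)\to0$. Every subsequence has a further one on which this holds for some fixed $E$, and Lemma B.1(i) proves the claim.

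Call a sequence of random vectors *diffuse* if it is tight and gives vanishing probability to sets of vanishing Lebesgue measure. This property is preserved by maps that converge locally in $C^1$ to a map whose derivative is onto almost everywhere.

Write $H_d=\Lambda\operatorname{diag}(h_i\omega_i)\Lambda^\top$, with $\Lambda$ unit lower triangular. The entries of $\Lambda$ and the $h_i\omega_i$ are ratios of minors, so $(\Lambda,\omega)$ is tight. The Jacobian of this parametrization is $v\prod|\omega_i|^{d-i}$. Hence $(\Lambda,\omega)$ is diffuse.

Let $\chi$ collect the coordinates that describe the training block $H_r$, and put $h=h_{r+1}$. Describe the test point $y_c$ by $(u_c,q_c)$, where its column against the training block is $H_ru_c$ and its diagonal entry is $u_c^\top H_ru_c+hq_c$. Given $\chi$, the vector $u_c$ is an invertible linear image of the first $r$ entries of row $r+c$ of $\Lambda$. Also
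$$q_1=\omega_{d-1},\qquad q_2=\Lambda_{d,d-1}^2\,\omega_{d-1}+(h_d/h)\,\omega_d .$$
We may assume that $h_d/h$ converges and that $\tau/h\to\bar\tau$. It follows that $(\chi,u_1,q_1,u_2,q_2)$ is diffuse.

**Step 3: a favorable event.** Extend $u_c$ to a vector of weights on $x_0,\dots,x_r$ summing to one. Let $w_c$ be the total weight that it puts on the class other than $c$. We claim that, along a subsequence, the event
$$w_c\ne0,\qquad q_c>|\bar\tau|\,w_c^2\qquad(c=1,2)\tag{B.6}$$
has probability bounded below. The condition $w_c\neq0$ holds almost surely. If $\bar\tau=0$, the claim follows from Lemma B.1(ii).

If $\bar\tau\ne0$, then $h_m\asymp h$ by (B.5). So $H\succeq\eta hI$ with probability bounded below, for some $\eta>0$. Let $y_c'$ be a spare point and $x_{(c)}$ a training point of class $c$. Mix $y_c$ into
$$x_{(c)}+(y_c-x_{(c)})\cos\vartheta_c+(y_c'-x_{(c)})\sin\vartheta_c.$$
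On this event, the new $q_c$ is at least $\eta$. The new $w_c$ is $w_c\cos\vartheta_c+w_c'\sin\vartheta_c$, where the weight $w_c'$ of the spare point is $O_P(1)$ by Cramer's rule and Step 1.

Take a sufficiently fine finite grid of angles with nonzero cosine. Some fixed pair of grid angles then gives (B.6) with probability bounded below. Lemma B.1(i) transfers this to the unmixed sample, proving the claim.

By diffuseness, a fixed compact subset $\mathcal K$ of the open set (B.6) also has probability bounded below.

**Step 4: moving the test points together.** Let $g=(\alpha,a)$, where $\alpha\ne0$, the weights $a$ are supported on the class $c$ training points, and $\alpha+\sum a_i=1$. The mixing $y_c\mapsto\alpha y_c+\sum a_ix_i$ acts by
$$g(u_c,q_c)=(\alpha u_c+a,\ \alpha^2q_c).$$

On $\mathcal K$, for large $p$, the equation
$$\frac{q_1}{w_1^2}z^2-\frac{q_2}{w_2^2}(1-z)^2=\frac\tau h$$
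has a unique root $z\in(0,1)$, and it is simple. Put $\alpha_1=z/w_1$ and $\alpha_2=(1-z)/w_2$. Let $a_1$ be the class 1 part of $\alpha_2u_2-\alpha_1u_1$, and let $a_2$ be the class 2 part of $\alpha_1u_1-\alpha_2u_2$.

Since $\alpha_1w_1+\alpha_2w_2=1$, both $g_c=(\alpha_c,a_c)$ are admissible. They satisfy
$$\alpha_1u_1+a_1=\alpha_2u_2+a_2,\qquad h\alpha_1^2q_1+t_1=h\alpha_2^2q_2+t_2 .$$
Thus the two moved test points give the same array of squared distances, and $\phi$ assigns them the same label. If this array is not a distance matrix, we extend $\phi$ to it in any fixed way.

We now show that on $\mathcal K$ this label is 1, apart from an event of vanishing probability. Fix $(u_1,q_1)$. Varying $q_2$ changes $\alpha_1$. Varying the class 1 weights of $u_2$ with their sum fixed changes $a_1$ in every direction of sum zero. So $(u_2,q_2)\mapsto g_1$ has a surjective derivative, and $(\chi,u_1,q_1,g_1)$ is diffuse on $\mathcal K$.

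Let $\mathcal B_p$ be the set of $(\chi,u_1,q_1,g)$, within a large compact set, at which $\phi$ labels the moved point 2. Let $\pi_p$ be the density of $(\chi,u_1,q_1)$. For each fixed $g$, the probability of label 2 tends to zero, by Lemma B.1(i) and the perfection of $\phi$. Dominated convergence gives $\int_{\mathcal B_p}\pi_p\to0$.

Hence $\mathcal B_p\cap\{\pi_p\ge\epsilon\}$ has vanishing Lebesgue measure, and therefore vanishing probability. The part of $\mathcal K$ where $\pi_p<\epsilon$ has probability at most $C\epsilon$. Letting $\epsilon\to0$ proves that the label is 1.

By symmetry, the same label is 2 apart from an event of vanishing probability. This contradicts the lower bound on the probability of $\mathcal K$. ∎
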